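\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\title{The Bennequin Number, Genus, and Colored Polynomials of a Knot:\\
Stoimenow's Question and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the upper bounds for the Bennequin number given by the Kauffman
and HOMFLY polynomials are simultaneously unbounded on knots of genus three,
even on knots for which Bennequin's inequality is an equality. This answers a
question of Stoimenow in the negative. More generally, for any finite
collection of colored Kauffman and HOMFLY polynomials there is a genus in which
all of the resulting bounds are simultaneously unbounded.
\end{abstract}

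\section{Introduction}

The oldest restriction on the Bennequin number $\beta(K)$ and the rotation
number $r(K)$ of a Legendrian knot is the inequality
\begin{equation}\label{ben}
\beta(K)+|r(K)|\le 2g(K)-1
\end{equation}
of \cite{B}, in which $g$ is the Seifert genus. Two others come from the
Kauffman polynomial $F_K(z,a)$ and the HOMFLY polynomial $P_K(z,a)$
(see \cite{FT}):
\begin{equation}\label{poly}
\beta(K)<-\deg_aF_K,\qquad \beta(K)+|r(K)|<-\deg_aP_K .
\end{equation}
Neither degree dominates the other \cite{Fer}. Rutherford \cite{R} showed that
these estimates are sharp for $\beta(K)$ exactly when $K$ has a ruling,
respectively an oriented ruling. When they are not sharp one can often do better
by applying them to satellites of $K$ \cite{Ng}. This leads to one estimate for
each colored Kauffman or HOMFLY polynomial, and Rutherford's theorem has colored
analogues \cite{LR}, \cite{MR}.

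In most examples the polynomial estimates are at least as good as (\ref{ben}).
This raises two questions.

1. Is this always so? That is, are $-\deg_aF_K$ and $-\deg_aP_K$ at most
$2g(K)$?

2. If not, do the polynomial estimates, perhaps applied to finitely many
satellites, at least bound $\beta(K)$ by some function of $g(K)$?

For $P_K$, a positive answer to 1.\ is known as Morton's conjecture \cite{Mo}.
Cromwell proved it for homogeneous links \cite{C}, and Stoimenow found
counterexamples \cite{S}. Connected sums of these have $-\deg_aP_K$ linear in
the genus, so they do not decide 2. For $F_K$, question 1.\ was posed by
Stoimenow in \cite[Chapter 1]{O}, and we know of no earlier answer.

The main results of this paper answer both questions negatively. There are knots
of genus $3$ for which $-\deg_aF_K$ and $-\deg_aP_K$ are both as large as we
please, and for $P_K$ alone genus $2$ suffices. Passing to satellites does not
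help. For every $\ell$, there are knots of genus $\ell+4$ for which the
estimates from {\sl all} Kauffman and HOMFLY colors with at most $\ell$ boxes
are as large as we please. The knots of genus $3$ and $\ell+4$ attain equality
in (\ref{ben}), so by a theorem of Iida and Suzuki \cite{IS} they are strongly
quasipositive.

The idea is to place a Seifert surface in a solid torus and twist the solid
torus many times. The genus does not change, while the colored polynomials
converge, as series in $a^{-1}$, to a limit. We construct a link of five torus
knots for which this limit is zero in every small color.

We do not obtain one genus which serves for every $\ell$. We also leave open
genus $1$ for $P_K$, genera $1$ and $2$ for $F_K$, and the companion question
in \cite{O} in which the genus is replaced by the unknotting number.

\subsection{Acknowledgements}
Several ideas are borrowed. That infinite twisting computes invariants of links
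in $S^1\times S^2$ is due to Rozansky \cite{Ro}. Lemma \ref{cable} is the
argument of Rosso and Jones \cite{RJ}, and the resulting operators are those of
the skein algebras of the torus \cite{MS}, \cite{MPS}. The classical limit of
our vanishing is the independence of the traces of different powers of a random
matrix \cite{DS}. Magee and Puder \cite{MP} found vanishing of a similar kind
for unitary integrals attached to words in a free group.

\section{Preliminaries and Definitions}

\subsection{Bennequin numbers and link polynomials}

For an oriented front, $\beta$ is the writhe minus the number of left cusps,
and $2r$ is the number of downward cusps minus the number of upward cusps. A
positively transverse link with self-linking number $sl$ is smoothly isotopic to
a Legendrian link with $\beta-r=sl$, and conversely \cite{E}.

A {\sl Seifert surface} is a compact oriented surface in $S^3$ without closed
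components. We call it {\sl sharp} if its boundary has a Legendrian
representative with $\beta-r=-\chi$. If a knot bounds a sharp surface, then by
(\ref{ben}) that surface has minimal genus and the knot attains equality in
(\ref{ben}).

We treat two skein theories at once. In both, the morphisms are linear
combinations of framed tangles, and a positive curl equals $a$. In the
{\sl HOMFLY case} tangles are oriented and $\sigma-\sigma^{-1}=z$, where
$\sigma$ is a positive crossing of two parallel strands. In the {\sl Kauffman
case} (Dubrovnik version) tangles are unoriented and
$\sigma-\sigma^{-1}=z(1-e)$, where $e$ is a cap followed by a cup. A trivial
circle has the value $\delta=(a-a^{-1})/z$, respectively
$\delta=1+(a-a^{-1})/z$. A link diagram $L$ of writhe $w$ then has the value
$\langle L\rangle=a^w\delta P_L$, respectively $a^w\delta F_L$.

Put $z=q-q^{-1}$. Our scalars are rational functions in roots of $q$ and $a$.
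The degree $\deg_a$ of a quotient is the difference of the degrees, and
$\deg_a0=-\infty$. We write $f_k\to f$ if $\deg_a(f_k-f)\to-\infty$.

\subsection{Colors and $J_\lambda$}

A {\sl color} $\lambda$ is a partition in the Kauffman case and a pair of
partitions in the HOMFLY case. Let $|\lambda|$ be its total number of boxes, and
${\rm ct}(\lambda)$ the sum of their contents (column minus row). Let $\Theta$
denote the framed right-handed full twist. We use the following standard facts.

\begin{lemma}[\cite{W}, \cite{BB}; \cite{KM}, \cite{Br}]\label{facts}
After direct sums and images of idempotents are adjoined, each skein category is
a split semisimple ribbon category, with one simple object $V_\lambda$ for each
color.

(i) $V_\emptyset$ is the unit object, and a single point has a color with one
box. An object consisting of $j$ points contains only colors with
$|\lambda|\le j$.

(ii) $\Theta$ acts on $V_\lambda$ by
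$\theta_\lambda=a^{|\lambda|}q^{2{\rm ct}(\lambda)}$.

(iii) Put $a=q^N$ in the HOMFLY case and $a=q^{2N}$ in the Kauffman case. On any
finite set of objects, and for all large $N$, the category specializes to a full
subcategory of the representations of $U_q\mathfrak{gl}_N$, respectively
$U_q\mathfrak{so}_{2N+1}$, and $V_\lambda$ becomes the irreducible
representation labelled $\lambda$.
\end{lemma}

For a Seifert surface $S$, let $J_\lambda(S)$ be the value of $\partial S$,
framed by $S$, with every component colored by $V_\lambda$. If $\partial S$ is a
knot $K$ we write $J_\lambda(K)$. When $|\lambda|=1$ this is $\delta P_K$ or
$\delta F_K$. The value $d_\lambda$ of the unknot is non-zero by semisimplicity.
The colored estimates are as follows.

\begin{lemma}\label{estimate}
For each color $\lambda$ there is a constant $C_\lambda$ such that every
Legendrian knot satisfies $|\lambda|\,\beta(K)\le C_\lambda-\deg_aJ_\lambda(K)$.
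\end{lemma}

\paragraph{Proof.} The inequalities (\ref{poly}) hold for links, and give
$\deg_a\langle L\rangle\le0$ for a Legendrian link $L$ with its contact framing.
Coloring a framed knot by $V_\lambda$ means replacing it by a fixed linear
combination of satellites. Each pattern can be made Legendrian in a standard
neighborhood of $K$ at the cost of a fixed power of $a$. Hence the degree of
$\theta_\lambda^{\beta(K)}J_\lambda(K)$ is bounded above independently of $K$.

\subsection{Definition of the limit $\tau$}

Let $\Lambda$ be the ring of symmetric functions, a polynomial ring in the power
sums $p_1,p_2,\dots$. Put ${\cal F}=\Lambda$ in the Kauffman case and
${\cal F}=\Lambda\otimes\Lambda$ in the HOMFLY case. Schur functions give a
basis $s_\mu$ of ${\cal F}$ indexed by colors, and we grade ${\cal F}$ by the
{\sl size} $|\mu|$. Define $Ts_\mu=\theta_\mu s_\mu$, and let $\tau(f)$ be the
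constant term of $f\in{\cal F}$.

Present a colored framed link in the solid torus as the closure of an
endomorphism $b$ of an object $X$. Its {\sl class} is
$$[b]=\sum_\mu t_\mu s_\mu\in{\cal F},\qquad
t_\mu=\tr\big(b\,|\,\Hom(V_\mu,X)\big).$$
Apply $k$ left-handed full twists to the solid torus and embed it in $S^3$ in
the standard way. The link becomes the closure of $b\,\Theta^{-k}$, whose value
is
\begin{equation}\label{limit}
\sum_\mu\theta_\mu^{-k}\,t_\mu\,d_\mu\ \longrightarrow\ t_\emptyset=\tau([b])
\qquad(k\to\infty),
\end{equation}
since $\deg_a\theta_\mu=|\mu|>0$ for $\mu\ne\emptyset$.

\subsection{Operators on ${\cal F}$}

For $d>0$ let $\alpha_d$ be multiplication by $p_d$ on $\Lambda$, and let
$\alpha_{-d}=d\,\partial/\partial p_d$. Let $\pi_d$ be the function
$g\mapsto\tr g^d$ on $SO_{2N+1}$, respectively $GL_N$. For large $N$, the
irreducible character $\chi_\lambda$ is obtained from $\Omega s_\lambda$ by
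substituting $\pi_d$ for $p_d$, respectively $\pi_d$ for $p_d\otimes1$ and
$\pi_{-d}$ for $1\otimes p_d$. Here
$$\Omega=\exp\Big(-\sum_{d>0}\frac{\alpha_{-d}^2+\alpha_{-2d}}{2d}\Big),
\quad\mbox{respectively}\quad
\Omega=\exp\Big(-\sum_{d>0}\frac{\alpha_{-d}\otimes\alpha_{-d}}{d}\Big)$$
(the formulas of Littlewood and Koike, see \cite{KT}, \cite{K}). In particular
\begin{equation}\label{mono}
\chi_\lambda\ \mbox{is a combination of monomials}\
\pi_{i_1}\cdots\pi_{i_t}\ \mbox{with}\ |i_1|+\dots+|i_t|\le|\lambda|.
\end{equation}

For a polynomial $f$ in the $\pi_d$, let $M(f)$ be the operator on ${\cal F}$
whose matrix in the basis $s_\mu$ is the matrix of multiplication by $f$ in the
basis $\chi_\mu$, for large $N$. Conjugating multiplication by $p_d$ with
$\Omega$ gives, for $d\neq0$,
\begin{equation}\label{mult}
M(\pi_d)=\alpha_d+\alpha_{-d}+\epsilon_d,\quad\mbox{respectively}\quad
M(\pi_d)=\alpha_d\otimes1+1\otimes\alpha_{-d},
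\end{equation}
where $\epsilon_d$ is $1$ for even $d$ and $0$ for odd $d$. From now on, in the
HOMFLY case each occurrence of a symbol $\alpha_d$ may stand for the operator on
either tensor factor. Operators on different factors commute.

For an integer vector $x=(u,v)$ with $u\ne0$, put
$$E_x=T^{v/u}\,\alpha_u\,T^{-v/u}.$$
This operator changes size by exactly $u$, and $E_{(u,0)}=\alpha_u$.

\begin{lemma}[cf.\ \cite{OP}, Section 2]\label{comm}
The commutator $[E_x,E_y]$ is a scalar multiple of $E_{x+y}$ if the first
coordinate of $x+y$ is non-zero. It is a scalar if $x+y=0$.
\end{lemma}

\paragraph{Proof.} We may work in one copy of $\Lambda$. In the infinite wedge
model, $s_\mu$ has particles at the positions $\mu_i-i+\frac12$, and $\alpha_u$
moves one particle from some $h-\frac u2$ to $h+\frac u2$. This move changes
${\rm ct}(\mu)$ by $uh$. So $E_{(u,v)}$ is the action of the infinite matrix
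$a^v\sum_hq^{2vh}e_{h+u/2,\,h-u/2}$. The product of the matrices for $(u,v)$ and
$(u',v')$ is $q^{vu'-uv'}$ times the matrix for their sum. The action respects
commutators when $u+u'\ne0$, which gives the first claim. If $x+y=0$, the
commutator is a conjugate of the scalar $[\alpha_u,\alpha_{-u}]$.

\section{Main result}

\begin{theorem}\label{main}
For all $\ell\ge1$ and all $A$ there is a knot $K$ of genus $\ell+4$, with a
Legendrian representative attaining equality in (\ref{ben}), such that
$$\deg_aJ_\lambda(K)<-A$$
for every Kauffman color and every HOMFLY color with $1\le|\lambda|\le\ell$.
\end{theorem}

Foliate the complement of the core of the solid torus by concentric tori. A
primitive vector $x=(u,v)$ determines an oriented straight curve on each torus,
which runs $u$ times along the core and $v$ times around it. We frame the curve
by the torus. Let $L(x_1,\dots,x_t)$ be the link formed by such curves on $t$
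different tori, listed from the inside out. All our vectors have $u\ne0$.

Fix a color $\lambda$, and let $\psi_u$ be the substitution
$\pi_d\mapsto\pi_{ud}$. Define
$$O_{(u,v)}=T^{v/u}\,M(\psi_u\chi_\lambda)\,T^{-v/u}.$$
By (\ref{mono}) and (\ref{mult}),
\begin{equation}\label{words}
O_x\ \mbox{is a combination of words}\ E_{i_1x}\cdots E_{i_tx}\ \mbox{with}\
|i_1|+\dots+|i_t|\le|\lambda|.
\end{equation}
The empty word is allowed.

\begin{lemma}\label{cable}
With every component colored by $V_\lambda$, the link $L(x_1,\dots,x_t)$ has
class $O_{x_t}\cdots O_{x_1}1$.
\end{lemma}

\paragraph{Proof.} We show that adding an outermost curve $(u,v)$ to the closure
of $b:X\to X$ applies $O_{(u,v)}$ to its class. Reversing the curve and
dualizing its color, we may assume $u>0$. The new link is the closure of
$(b\otimes1)\rho^v$ on $X\otimes V_\lambda^{\otimes u}$, where the framed braid
$\rho$ turns the ring of $u$ outer points through the angle $2\pi/u$. Since
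$\rho$ is natural in $X$, it is enough to treat $X=V_\nu$ and $b=1$.

A full turn of the ring is a full twist of everything followed by an inverse
twist of the inside. So $\rho^u$ acts on
$\Hom(V_\mu,V_\nu\otimes V_\lambda^{\otimes u})$ by $\theta_\mu/\theta_\nu$, and
$\rho_0=(\theta_\nu/\theta_\mu)^{1/u}\rho$ satisfies $\rho_0^u=1$. Specialize as
in Lemma \ref{facts}(iii), with $q=e^h$. The trace of $\rho_0^v$ is a sum of
roots of unity, so it can be computed at $h=0$. There $\rho_0^v$ permutes the
$u$ factors by a $u$-cycle, and its trace is the multiplicity of $\chi_\mu$ in
$\chi_\nu\,\psi_u\chi_\lambda$. Thus $\tr\rho^v$ is
$(\theta_\mu/\theta_\nu)^{v/u}$ times this multiplicity. This holds for all
large $N$, hence identically in $a$, as required.

\medskip

The next lemma is the main point. Between vectors of small size, two long and
nearly parallel curves act only through the power sums $p_m,p_{2m},\dots$.

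\begin{lemma}\label{pair}
Let $1\le|\lambda|\le\ell$, $m\ge1$, $R\ge0$ and $n>R+\ell m$. Put
$x=(n,\pm1)$ and $y=x-(m,0)$. Let $Z$ be the product, in either order, of one of
$O_{\pm x}$ and one of $O_{\pm y}$. Then there is a linear combination $Y$ of
words
$$\alpha_{j_1m}\cdots\alpha_{j_tm},\qquad |j_1|+\dots+|j_t|\le\ell,$$
such that, for all $f$ of size at most $R$, the vectors $Zf$ and $Yf$ have the
same components in sizes at most $R$.
\end{lemma}

\paragraph{Proof.} Write $E(i,j)$ for $E_{ix+j(m,0)}$. By (\ref{words}), $Z$ is
a combination of words
$$E(i_1,j_1)\cdots E(i_t,j_t),\qquad |j_1|+\dots+|j_t|\le\ell .$$
For $|j|\le\ell$, the first coordinate $in+jm$ vanishes only when $i=j=0$. So
Lemma \ref{comm} applies to any two adjacent letters, and exchanging them alters
the word by a multiple of a shorter word of the same kind. By induction on the
length, we may assume that $i_1\ge\dots\ge i_t$ in every word.

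If $i_t<0$, the last letter lowers size by at least $n-\ell m>R$, so the word
kills $f$. If $i_1>0$, the first letter raises size by more than $R$, so the
image of the word has no component in sizes at most $R$. In the remaining words
every letter has the form $E(0,j)=\alpha_{jm}$. Let $Y$ be their contribution to
$Z$.

\medskip

Now put $m=\ell+1$, choose $n>\ell(2m+2)$ and $n'>\ell(2n+m+2)$, and let
$L=L(x_1,\dots,x_5)$, where
$$x_1=(n,-1),\quad x_2=(m-n,1),\quad x_3=(1,0),$$
$$x_4=(n'-m-1,1),\quad x_5=(-n',-1).$$

\begin{lemma}\label{zero}
For every color with $1\le|\lambda|\le\ell$, the class of $L$ has constant term
$0$.
\end{lemma}

\paragraph{Proof.} By Lemma \ref{cable} the class is
$Z_2\,M(\chi_\lambda)\,Z_11$, where $Z_1=O_{x_2}O_{x_1}$ and
$Z_2=O_{x_5}O_{x_4}$. By (\ref{words}), the vector $M(\chi_\lambda)Z_11$ has
size at most $\ell(2n+1)$. Apply Lemma \ref{pair} to $Z_2$ with this value of
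$R$, and with $n'$, $m+1$ in place of $n$, $m$. It lets us replace $Z_2$ by an
operator $Y_2$ without changing the constant term.

The operator $Y_2M(\chi_\lambda)$ lowers size by at most $\ell(m+2)$. So only
the components of $Z_11$ in sizes at most $\ell(m+2)$ matter, and Lemma
\ref{pair} lets us replace $Z_1$ by an operator $Y_1$. The constant term is now
$\tau(Y_2M(\chi_\lambda)Y_11)$.

Write ${\cal F}={\cal F}'\otimes{\cal F}''$, where ${\cal F}'$ is generated by
the power sums $p_d$ with $d\le\ell$ and ${\cal F}''$ by those with $d>\ell$. By
(\ref{mono}) and (\ref{mult}), $M(\chi_\lambda)$ acts only on ${\cal F}'$. Since
$m>\ell$, the operators $Y_1$ and $Y_2$ act only on ${\cal F}''$. Therefore
$$\tau(Y_2M(\chi_\lambda)Y_11)=\tau(M(\chi_\lambda)1)\,\tau(Y_2Y_11)
=\tau(s_\lambda)\,\tau(Y_2Y_11)=0 .$$

\begin{lemma}\label{surface}
The link $L$ bounds an oriented surface $S$ in the solid torus with
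$\chi(S)=-(2m+1)$. For every $k\ge1$, the Seifert surface $S_k\subset S^3$
obtained from $S$ by $k$ left-handed full twists is sharp.
\end{lemma}

\paragraph{Proof.} On one torus draw the curve $(m-n,1)$ and $m$ parallel curves
$(-1,0)$ passing over it, that is, on its outer side. This diagram has $m$
crossings. All its curves cross the meridians in the same direction, and their
total class $(-n,1)$ is primitive. So the oriented smoothing is a single curve
of that class. Take the annulus running radially inward from this curve, and
attach a half-twisted band at each crossing, as in Seifert's algorithm. The
result is a surface $S(m,n)$ with $\chi=-m$. From the inside out, its boundary
consists of $(n,-1)$, $(m-n,1)$, and $m$ copies of $(-1,0)$. No part of the
surface lies radially outside the last $m$ curves, so it can be prolonged
outward from them.

In a layer farther out, place the image of $S(m+1,n')$ under the map which
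reverses both the longitudinal and the radial coordinate. From the inside out,
its boundary consists of $m+1$ copies of $(1,0)$, then $x_4$, then $x_5$. Join
$m$ of these $m+1$ curves to the $m$ outer curves of $S(m,n)$ by radial annuli.
This gives $S$. Note that $S$ misses the core.

For sharpness, give $S^3\subset{\bf C}^2$ the contact form
$r_1^2d\phi_1+r_2^2d\phi_2$, and let the core be $r_2=0$. The concentric tori
are the levels of $r_1^2/r_2^2$, which decreases outward. Twisting takes
$x_i=(u_i,v_i)$ to $(u_i,v_i')$ with $v_i'=v_i-ku_i$. This curve is positively
transverse on the level $k+c_i$ exactly when $c_iu_i+v_i>0$. The decreasing
sequence
$$(c_1,\dots,c_5)=\Big(1,\ \frac1n,\ \frac1{2n},\ 0,\ -\frac12\Big)$$
satisfies these five conditions, so it makes $\partial S_k$ a transverse link.

The radial vector field lies in the contact planes and has no zeros on $S_k$.
Hence $sl$ is the linking number of $\partial S_k$ with its radial push-off.
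Since $\sum u_i=0$,
\begin{equation}\label{sl}
sl=\sum_iu_iv_i'+2\sum_{i<j}u_iv_j'=\sum_{i<j}(u_iv_j'-u_jv_i')
=\sum_{i<j}\det(x_i,x_j).
\end{equation}
The vectors $x_1+x_2$, $x_3$ and $x_4+x_5$ are parallel. So the last sum is
$\det(x_1,x_2)+\det(x_4,x_5)=m+(m+1)=-\chi(S_k)$.

\medskip

It remains to pass from links to knots.

\begin{lemma}\label{band}
Let $S$ be a Seifert surface with disconnected boundary. Attach to $S$ a band
which respects the orientation and joins two different boundary components, and
let $S^{(j)}$ be the surface obtained by adding $j$ left-handed full twists to
the band.

(i) For every color, $J_\lambda(S^{(j)})\to J_\lambda(S)/d_\lambda$ as
$j\to\infty$.

(ii) If $S$ is sharp, then $S^{(j)}$ is sharp for all large $j$.
\end{lemma}

Such a band exists because the complement of $S$ is connected.

\paragraph{Proof of (i).} Cutting across the band presents $\partial S^{(j)}$ as
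the closure of $b\,\Theta^{-j}$, for a fixed endomorphism $b$ of
$V_\lambda\otimes V_\lambda^*$. The space
$\Hom(V_\emptyset,V_\lambda\otimes V_\lambda^*)$ is spanned by the cup. So
$\tau([b])=({\rm cap}\circ b\circ{\rm cup})/d_\lambda=J_\lambda(S)/d_\lambda$,
and we apply (\ref{limit}).

\paragraph{Proof of (ii).} Take a front for $\partial S$ with
$\beta-r=-\chi(S)$. By Legendrian Reidemeister moves of type 1, arrange that the
first of the two components has a downward right cusp and the second has an
upward left cusp. Slide the feet of the band to these cusps. Approximate the
core of the band by a Legendrian arc whose front leaves the first cusp to the
right and enters the second from the left. Replace this arc by two copies of it,
one slightly above the other. Open the two cusps and join their branches to the
copies. The orientations match, and the two copies run in opposite directions.

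The new front represents the band sum along the given core with some integer
number of full twists. Crossings of the arc produce crossings whose signs
cancel. Each cusp of the arc produces an upward cusp, a downward cusp and one
positive crossing, and these contribute $0$ to both $\beta$ and $r$. Removing
the two original cusps raises $\beta$ by $1$ and preserves $r$. So the new front
has $\beta-r=-\chi(S)+1=-\chi(S^{(j)})$. Adding a zig-zag to the arc adds one
left-handed full twist to the band, so every large $j$ occurs.

\medskip

Theorem \ref{main} now follows. The framing of $L$ given by $S$ differs from the
torus framing by integers independent of $k$, and this only multiplies values by
a fixed power of $\theta_\lambda$. So (\ref{limit}) and Lemma \ref{zero} give
$J_\lambda(S_k)\to0$ for each of the finitely many colors in question. The
surfaces $S_k$ are sharp by Lemma \ref{surface}. Attach to each $S_k$ a band
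with sufficiently many twists. By Lemma \ref{band} we get a new sequence of
sharp surfaces, with one boundary component fewer, on which all these
$J_\lambda$ still tend to $0$. After four such steps the boundaries are knots,
and the surfaces have $-\chi=2m+5=2(\ell+4)-1$.

\section{The Uncolored Polynomials in Small Genus}

\subsection{Kauffman and HOMFLY polynomials together}

For the polynomials in (\ref{poly}), half of the above surface is enough.

\begin{theorem}\label{three}
For every $A$ there is a knot $K$ of genus $3$, with a Legendrian representative
satisfying $\beta+|r|=5$, such that $-\deg_aF_K>A$ and $-\deg_aP_K>A$.
\end{theorem}

\paragraph{Proof.} The surface $S(2,3)$ has $\chi=-2$, and its boundary is
$$L\big((3,-1),(-1,1),(-1,0),(-1,0)\big).$$
The levels $(c_i)=(1,0,-\frac13,-\frac12)$ make every twisted link transverse,
and (\ref{sl}) gives $sl=2$. So the twisted surfaces are sharp.

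Take $\chi_\lambda=\pi_1$. All first coordinates are odd, so by (\ref{mult})
each $O_x$ is a combination of $E_x$ and $E_{-x}$ with no scalar term. Thus
$O_{(3,-1)}1$ is a multiple of $E_{(3,-1)}1$. Applying $O_{(-1,1)}$ gives a
vector of size $4$ plus a multiple of
$$E_{(-1,1)}E_{(3,-1)}1=[E_{(-1,1)},E_{(3,-1)}]\,1,$$
which by Lemma \ref{comm} is a multiple of $\alpha_21$. The last two operators
are combinations of $\alpha_1$ and $\alpha_{-1}$. Together they cannot lower
size by $4$, and they commute with $\alpha_2$. So the class of the link has
constant term $0$ in both skein theories. Now apply (\ref{limit}), and then
Lemma \ref{band} three times. The resulting sharp surfaces have connected
boundary and $\chi=-5$.

\subsection{HOMFLY polynomial}

\begin{theorem}
For every $A$ there is a knot $K$ of genus at most $2$ with $-\deg_aP_K>A$.
\end{theorem}

\paragraph{Proof.} Orient four strands as
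$X=(\downarrow,\uparrow,\uparrow,\downarrow)$ and let $b=\sigma_1^2\sigma_2$.
The closure of $b$ has three components. It bounds a surface with $\chi=-1$ in
the solid torus, made of a twisted annulus between strands $1$ and $2$, an
annulus between strands $3$ and $4$, and a half-twisted band at $\sigma_2$.

The space $\Hom(V_\emptyset,X)$ has a basis consisting of the tangle $f$ with
two adjacent cups and the tangle $f'=\sigma_2f$. The skein relation gives
$$\sigma_2f'=f+zf',\qquad \sigma_1^2f=a^{-2}f,\qquad \sigma_1^2f'=f'-zf .$$
Hence $bf=-zf+f'$ and $bf'=(a^{-2}-z^2)f+zf'$, so $\tau([b])=-z+z=0$. Apply
(\ref{limit}), and then Lemma \ref{band}(i) twice. The resulting knots bound
surfaces with $\chi=-3$.

\section{Corollaries}

\begin{corollary}
There is no function $\varphi$ such that every knot satisfies
$$\min(-\deg_aF_K,\,-\deg_aP_K)\le\varphi(g(K)).$$
In particular the inequality $-\deg_aF_K\le2g(K)$ is false.
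\end{corollary}

This is immediate from Theorem \ref{three}. The knots involved are nevertheless
positive in a strong sense. Iida and Suzuki \cite{IS} prove that a link is
strongly quasipositive if and only if its maximal self-linking number is minus
the maximal Euler characteristic of a Seifert surface. Hence:

\begin{corollary}
The knots of Theorems \ref{main} and \ref{three} are strongly quasipositive.
\end{corollary}

Theorem \ref{main} can be restated without colors. For an oriented link $Q$ in
the solid torus, let $Q(K)$ be the untwisted satellite of $K$ with pattern $Q$.

\begin{corollary}
For any finite set of patterns there is a sequence of knots $K_i$ of constant
genus such that, for each pattern $Q$ in the set, $P_{Q(K_i)}$ and $F_{Q(K_i)}$
converge to limits determined by $Q$ alone. The first limit is $0$ if $Q$ has
non-zero winding number, and the second is $0$ if $Q$ has odd winding number.
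\end{corollary}

\paragraph{Proof.} Choose $\ell$ so that each pattern is the closure of a tangle
on at most $\ell$ points, and take $K_i$ from Theorem \ref{main} with $A=i$. If
$Q$ has class $\sum t_\mu s_\mu$, then
$\langle Q(K_i)\rangle=\sum_{|\mu|\le\ell}t_\mu J_\mu(K_i)\to t_\emptyset$. The
normalizing power of $a$ depends only on $Q$. Under the stated conditions on the
winding number, $\Hom(V_\emptyset,X)=0$ and so $t_\emptyset=0$.

\medskip

Finally, the $a$-spans of $P_K$ and $F_K$ give the usual lower bounds for the
braid index $b(K)$ and the arc index $\alpha(K)$. These also fail by unbounded
amounts in a fixed genus.

\begin{corollary}
The differences $2b(K)-{\rm span}_aP_K$ and $\alpha(K)-{\rm span}_aF_K$ are
simultaneously unbounded on strongly quasipositive knots of genus $3$.
\end{corollary}

\paragraph{Proof.} Let $\bar K$ be the mirror image of a knot $K$ of genus $3$.
A minimal braid gives transverse representatives of $K$ and $\bar K$ whose
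self-linking numbers sum to $-2b(K)$. Apply (\ref{ben}) to the first and
(\ref{poly}) to the second. Since
${\rm span}_aP_K=\deg_aP_K+\deg_aP_{\bar K}$, we get
$$2b(K)-{\rm span}_aP_K>-\deg_aP_K-5 .$$
A minimal arc presentation gives Legendrian representatives of $K$ and $\bar K$
whose Bennequin numbers sum to $-\alpha(K)$ (see \cite{Ng}). The same argument
gives $\alpha(K)-{\rm span}_aF_K>-\deg_aF_K-5$. Now apply Theorem \ref{three}.

\end{document}
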